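\documentclass[twocolumn,nofootinbib,prl]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ord}[1]{\mathcal{O}(#1)}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\msol}{M_\odot}
\newcommand{\eps}{\varepsilon}
\newcommand{\gmax}{\Gamma_{\rm max}}

\begin{document}

\title{A Phase Space Ceiling on Gravitational Wave Signals from Captured Primordial Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

A primordial black hole (PBH) of mass $(10^{26}$--$10^{29})$~g spiraling into an astrophysical black hole would be a long-lived source for ground-based detectors. Rates for such ``David and Goliath (D\&G)'' binaries have been estimated one formation channel at a time, leaving open whether another channel is far more productive. We derive a bound that covers the channels together. If the PBH mass density in phase space is initially at most $F$, gravitational radiation brings PBHs into inspiral around a non-rotating hole of mass $M$ at a mean rate of at most $\kappa\,G^2MF$, with $\kappa\approx20$. The bound is independent of the PBH mass. It allows arbitrary time-dependent perturbations outside the immediate vicinity of the hole, including adiabatic contraction, companions and stellar encounters. Gas drag adds one explicit term. The constant $\kappa$ is optimal, since capture from a sufficiently hot halo attains it. Nearly circular inspirals obey a much stronger bound. For the galactic nuclei in which D\&G signals were proposed, and a PBH dark matter fraction of $1\%$, we estimate that all channels together yield at most about $2\times10^{-7}$ detections per year at Advanced LIGO.

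\end{abstract} \maketitle

Dark matter (DM) is so far known only through its gravity, and part of it could consist of primordial black holes (PBHs) \cite{CH}. PBHs formed at temperatures near the weak scale would have planetary masses,
\beq
10^{26}~\text{g}\lesssim m\lesssim10^{29}~\text{g}\,.
\label{mrange}
\eeq
Microlensing limits their share of the DM to $f_{\rm PBH}\lesssim1\%$ \cite{OGLE}, but the discovery of even one would be informative about that era.

Davoudiasl and Giardino \cite{DG} pointed out that such a PBH, orbiting a neutron star (NS) or an astrophysical black hole (ABH), radiates in the band of Advanced LIGO (aLIGO) for hours or longer. They called these systems ``David and Goliath (D\&G)'' binaries and found a reach of up to $\sim10$~Mpc. Search methods have since been developed \cite{Miller,GuoMiller}, and planetary-mass inspirals have been sought in LIGO data \cite{LVK}.

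The prospects for detection depend on how often the binaries form. Ref.~\cite{DG} identified two channels: (a) radiative capture \cite{Turner,OLeary}, and (b) adiabatic contraction during the birth of the progenitor star, aided by dynamical friction \cite{CPT}. It estimated the first, arrived at a tentative signal rate $\lesssim10^{-4}$~yr$^{-1}$, and left open which channel dominates and how large the total could be. Later studies, over various mass ranges, have also treated particular channels, such as two-body capture \cite{Sasaki,Genolini,Esser} and three-body capture or exchange \cite{Kritos,Lehmann,Bhalla}.

The closest general result is due to Montero-Camacho {\it et al.}~\cite{MC}. They bounded the rate at which a {\it star} swallows PBHs through dynamical friction, using the conservation of the phase space density along supersonic trajectories.\footnote{Liouville's theorem has a longer history in DM capture; see Refs.~\cite{Gould,CPT}. That direct capture by stars becomes independent of the PBH mass at high velocities is also known \cite{Genolini,Tinyakov}. The drag term in our \eq{main} is essentially the argument of Ref.~\cite{MC}, and we claim no novelty for it.} That argument does not carry over to gravitational radiation. Each close passage by an ABH raises the phase space density, and perturbers can return the same PBH to the hole many times, so the initial density is not an upper limit.

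In this work, we bound instead the total phase space {\it volume} that radiation can remove. This gives a ceiling on the D\&G rate that holds however the orbits are perturbed. To our knowledge, it is the first such bound for gravitational wave inspirals. We show that its constant cannot be lowered, use it to compare channels (a) and (b), and extend it to the eccentricity of the signals. The proofs are in the appendix.

We first fix notation. The ABH is non-rotating and has mass $M$, with reference value $10\msol$, and $q\equiv m/M\ll1$. Orbits are described in units $G=c=M=1$ by their specific energy $1+\eps$ and specific angular momentum $L$. Those with $L<L_s(\eps)=4+\ord{\eps}$ plunge directly and give no inspiral. We write $\Delta\eps_0(L)$ for the specific energy radiated in one passage with $\eps=0$. At large $L$ \cite{PM,Peters},
\beq
\Delta\eps_0\simeq\frac{170\pi}{3}\,\frac{q}{L^{7}}\,,
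\label{PMloss}
\eeq
and $\Delta\eps_0$ diverges logarithmically as $L\to4$ \cite{CKP,Martel,GKL}.

Our assumptions are the following.

(i) PBHs are test bodies. The history of the stars, gas and compact objects is prescribed. Given that history, the mean PBH mass per unit $d^3x\,d^3v$ at $t=0$ is at most $F$.

(ii) Inside a sphere of radius $R=1/\delta$ around the ABH, with $\delta\ll1$, other matter can be ignored. PBHs enter the sphere with $\eps\leq\delta$. For $\delta=10^{-4}$, this means $R\approx1.5\times10^5$~km and asymptotic speeds below $4000$~km/s.

(iii) A passage through the sphere changes $\eps$ and $L$ by the radiative losses of first order black hole perturbation theory. Radiation outside the sphere, or on passages with $L^2>R$, is dropped. By \eq{tail} below, its share is $\ord{\delta^{5/2}}$.

(iv) Outside the sphere, the motion follows an {\it arbitrary} smooth time-dependent Hamiltonian, plus drag. Baryons of total mass $M_b(t)$, such as the progenitor or a companion, exert a drag with effective Coulomb logarithm at most $\ell$. Any other drag compresses phase space by at most a factor $e^{\cal N}$ along a trajectory.

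The Hamiltonian in (iv) includes the collapse of the natal cloud, natal kicks, companions, passing stars, galactic tides and the growth of a central massive black hole. The quantity ${\cal N}$ accounts for friction from the rest of the galaxy. It is below $10^{-4}$ for the nuclei considered later.

We say that an inspiral begins when a PBH enters the sphere, avoids a direct plunge, and is left with too little energy to get out. Our main result is that the expected number of inspirals up to time $T$ satisfies
\beq
N\leq e^{\cal N}G^2F\Big[(1+\zeta)\,\kappa MT+16\pi^2\ell\!\int_0^T\!\!M_b\,dt\Big],
\label{main}
\eeq
where
\beq
\kappa\equiv\frac{4\pi^2}{q}\int_{16}^\infty\Delta\eps_0\,dL^2\approx20\,.
\label{kappa}
\eeq
The correction is
\beq
\zeta=\ord{\delta\ln q^{-1}}+\ord{\delta^{-3/2}/qT}\,,
\eeq
which is small for our parameters. The numerical value of $\kappa$ rests on the published fluxes of Refs.~\cite{Martel,GKL}. For several holes, one sums $MT$ over them.

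Neither $m$ nor $c$ appears at leading order in \eq{main}. A lighter PBH radiates less, but there are proportionally more of them. The bound therefore also holds for an extended mass function, with $F$ summed over mass bins. If the initial velocities are Maxwellian, with dispersion $\sigma$ per axis, then $F=\rho_{\rm PBH}/[(2\pi)^{3/2}\sigma^3]$. The radiative term then corresponds to the rate
\begin{align}
\gmax&\equiv\kappa\,G^2MF\approx2.4\times10^{-13}~\text{yr}^{-1}\nonumber\\
&\quad\times\frac{M}{10\msol}\;\frac{\rho_{\rm PBH}}{\msol\,\text{pc}^{-3}}\left(\frac{10~\text{km/s}}{\sigma}\right)^{3}.
\label{gmax}
\end{align}
A $30\msol$ progenitor living for $10^7$~yr, with $\ell=20$, adds about $50\%$ to the bound for $T=10^{10}$~yr. A DM spike grown around a massive black hole adds nothing, because its growth is part of the Hamiltonian in (iv).

The constant $\kappa$ is the best possible. For an isolated ABH at rest in a Maxwellian halo, the rate $\Gamma_a$ of channel (a) obeys
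\beq
\frac{1-e^{-s}}{s}\leq\frac{\Gamma_a}{\gmax}\leq1\,,\qquad s\approx0.16\,\frac{q\,c^2}{\sigma^2}\,.
\label{sharp}
\eeq
Thus $\Gamma_a\to\gmax$ in a hot halo. At $\sigma=35$~km/s, the ratio exceeds $0.97$ for $m=10^{26}$~g and $0.75$ for $m=10^{27}$~g. Direct integration gives about $0.4$ for $10^{28}$~g and $0.1$ for $10^{29}$~g. In this environment, and apart from drag, no combination of channels can improve on simple capture by more than an order of magnitude. For the lightest PBHs, the room for improvement is $3\%$.

The usual capture cross section \cite{Turner,OLeary} amounts to using \eq{PMloss} for all $L>0$. It gives a rate $\approx11\,(\sigma^2/qc^2)^{5/7}\,\gmax$, which grows without limit as $m$ decreases. For $m=10^{26}$~g and $\sigma=35$~km/s, this is $23$ times the ceiling. The excess consists of direct plunges, which must be excluded from an inspiral rate \cite{HA,GKL}.

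We can also evaluate channel (b) when it acts alone. Suppose that contraction leaves an isolated ABH with a cloud of PBHs of phase space density at most $F$, on orbits with semi-major axes up to $a$. The number that spiral in by time $T$ satisfies
\beq
\frac{N_b}{\gmax T}\lesssim\frac{500}{L_T^{5}}\,,\qquad L_T^7\equiv\frac{85\,qT}{3\sqrt a}\,.
\label{cloud}
\eeq
For $a=1$~pc and $T=10^{10}$~yr, this runs from $3\times10^{-4}$ to $2\times10^{-6}$ across the range (\ref{mrange}). At equal $F$, channel (a) in the halo above wins by more than three orders of magnitude. Perturbers can refill the depleted orbits of the cloud and raise $N_b$, but only up to \eq{main}.

The proof of \eq{main} also limits the kind of orbit that can be produced. If we count only inspirals that begin with $L\geq L_*$, where $1\ll L_*^2\ll R$, then $(1+\zeta)\kappa$ is replaced by
\beq
\frac{272\pi^3}{3\,L_*^{5}}+\ord{\zeta}
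\label{tail}
\eeq
at leading order in $L_*^{-2}$ and $\delta L_*^2$. In the quadrupole approximation, the semi-latus rectum $p$ of an inspiral with eccentricity $e$ is proportional to \cite{Peters}
\beq
g(e)=e^{12/19}\left(1+\tfrac{121}{304}\,e^2\right)^{870/2299}.
\eeq
An inspiral with $L^2\ll R$ starts at $e\simeq1$ and $p\simeq L^2$. To have $e\leq e_*\ll1$ on reaching $p_*$, it needs $L^2\geq p_*\,g(1)/g(e_*)$. For such signals, the coefficient is
\beq
\kappa(e\leq e_*)\simeq2.0\times10^3\,\frac{e_*^{30/19}}{p_*^{5/2}}+\ord{\zeta}\,.
\label{ecc}
\eeq
The reference orbit of Ref.~\cite{DG}, which radiates at $150$~Hz, has $p_*\approx12$. The first term is then $\approx4\,e_*^{30/19}$, or about $10^{-4}\kappa$ for $e_*=0.01$, though relativistic corrections are appreciable at this radius. High eccentricities were anticipated in Ref.~\cite{DG} for radiative capture. \eq{ecc} shows that no purely gravitational channel can supply nearly circular signals at a rate close to $\gmax$. The drag term in \eq{main} is not reduced by this argument.

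To turn these results into detection rates, we need a reach that does not assume a circular orbit. For one detector with noise spectrum $S_n(f)$, the squared optimal signal-to-noise ratio, averaged over angles, is \cite{FH}
\beq
\langle\varrho^2\rangle=\frac{2G}{5\pi^2c^3d^2}\int\frac{df}{f^2S_n(f)}\,\frac{dE}{df}\,,
\eeq
for a source at distance $d$. No stable Schwarzschild orbit is more bound than the innermost circular one. An inspiral thus radiates at most $(1-\sqrt{8/9})\,mc^2$, at leading order in $q$ and $\delta$. Let $h_n$ be the minimum of $f\sqrt{S_n}$. A root mean square signal-to-noise ratio of $8$ then requires
\beq
d\leq3.7~\text{Mpc}\left(\frac{m}{10^{29}~\text{g}}\right)^{1/2}\frac{2.5\times10^{-22}~\text{Hz}^{1/2}}{h_n}\,,
\label{reach}
\eeq
for any eccentricity and any search method. The reference value of $h_n$ approximates the aLIGO design \cite{aLIGO}. The longer reach of Ref.~\cite{DG} corresponds to a threshold of order unity.

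The rates that follow are estimates, since they depend on astrophysical inputs and ignore factors of order unity from beaming and from detector networks. Ref.~\cite{DG} considered nuclei with $10^5$ ABHs and $10^6\msol$ of DM within $10$~pc, and a number density $\sim10^{-34}$~km$^{-3}$ of PBHs with $m=10^{29}$~g. With $\sigma=35$~km/s, \eq{gmax} gives $8\times10^{-8}$~yr$^{-1}$ per nucleus. Channel (a) supplies about $10^{-8}$~yr$^{-1}$ of this, in agreement with that work. For $f_{\rm PBH}=1\%$, the ceiling falls to $2\times10^{-9}$~yr$^{-1}$, with the progenitors included. The same reference counts $2000$ galaxies within $10$~Mpc, which scales to about $100$ within the distance (\ref{reach}). The aLIGO rate from these nuclei, summed over channels, is then
\beq
\Gamma_{\rm det}\lesssim2\times10^{-7}~\text{yr}^{-1}\left(\frac{f_{\rm PBH}}{1\%}\right).
\eeq

For the Einstein Telescope, $h_n\sim10^{-23}$~Hz$^{1/2}$ \cite{Hild} gives $d\lesssim90$~Mpc. We take a cosmic ABH density of $5\times10^7\msol$~Mpc$^{-3}$ \cite{Sicilia} and $f_{\rm PBH}=1\%$. One event per year would then require $\rho_{\rm DM}/\sigma^3\gtrsim2\times10^{-2}\,\msol\,\text{pc}^{-3}\,(\text{km/s})^{-3}$, on average over all ABHs. This is about $10^7$ times the value in the solar neighborhood.

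Some limits of our analysis should be kept in mind. The input $F$ must cover all the DM that can reach the hole, including that at its birth site, where it may be larger than it is today. \eq{excess} gives a version for cusps in which $F$ is infinite. Gas inside the sphere is excluded by (ii). The underlying inequality, \eq{volume}, also applies to rotating holes, and to NSs if the loss on a passage depends only on the incoming orbit. The large-$L$ coefficient in \eq{tail} is the same in those cases, but we have not computed their $\kappa$. Finally, binaries in which {\it both} members are primordial pair up in the cold early Universe \cite{Nakamura,Miller}, and a galactic value of $F$ does not limit them.

In conclusion, radiation removes phase space volume around an ABH at the rate $\kappa G^2Mm$, and gravitational perturbations can only decide which PBHs occupy that volume. This gives a sharp ceiling on the formation of D\&G binaries, which radiative capture already approaches in galactic nuclei. A planetary-mass inspiral seen with present detectors would therefore suggest that the heavier member is also primordial, or that it formed in exceptionally cold and dense DM.

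\appendix

\section{Appendix}

Here we prove \eq{main}, evaluate $\kappa$, and derive Eqs.~(\ref{sharp})--(\ref{tail}). Let $\mu$ be the canonical phase space volume per unit mass cubed, which is $d^3x\,d^3v$ far from the hole.

We begin with the volume that flows through the sphere $r=R$. Hamilton's equation gives $|\dot r|\,dp_r=d\eps$, so this volume is $d\nu=dt\,d\eps\,d^2n\,d^2L$. Here ${\bf n}$ is the point on the unit sphere, and ${\bf L}$ lies in its tangent plane. Equivalently,
\beq
d\nu=4\pi^2\,dt\,d\eps\,dL^2\,dO\,,
\label{flux}
\eeq
where $dO$ is the normalized invariant measure on the orientations of the frame $({\bf n},\hat{\bf L})$. The same expression holds for outgoing orbits.

A passage that returns to the sphere shifts $t$ and rotates this frame by amounts that depend only on $(\eps,L)$. Both operations preserve $\nu$. The passage thus multiplies volume by
\beq
J=\left|\frac{\partial\big(\eps-\Delta\eps,\,(L-\Delta L)^2\big)}{\partial(\eps,L^2)}\right|,
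\eeq
where $\Delta\eps$ and $\Delta L$ are the losses. As for any evolution by differential equations, we take the passage map to be one-to-one and piecewise smooth.

Outside the sphere, the Hamiltonian flow preserves $\mu$. Drag contracts it at the rate $\gamma=-\nabla_v\cdot{\bf a}_{\rm drag}=\gamma_1+\gamma_2$. The part $\gamma_1$ is due to $M_b$, and (iv) states that $\int\gamma_2^+dt\leq{\cal N}$ along trajectories. A superscript $+$ denotes the positive part.

Let $A$ be any time-independent set of entry states that begin an inspiral, and define
\begin{gather}
K_A=\int_A\frac{d\nu}{dt}\,,\qquad K_{\rm ret}=\int_{\rm ret}(1-J)^+\,\frac{d\nu}{dt}\,,\nonumber\\
D=\int_0^Tdt\int\gamma_1^+\,d\mu\,.
\end{gather}
The second integral runs over entry states that return to the sphere. PBHs that are already inside the sphere at $t=0$, or when the ABH is born, will all be counted as inspirals. Let $V_0$ be the volume available to them. Let $S$ be the set of initial conditions that end either in this way or by entering $A$ before time $T$. We claim that
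\beq
\mu(S)\leq e^{\cal N}\big[\,T K_A+TK_{\rm ret}+D+V_0\,\big].
\label{volume}
\eeq

To prove this, follow the trajectory from $z\in S$. Let $j(z,t)$ be the factor by which a volume element at $z$ has been multiplied by time $t$. Then $j(z,0)=1$, $dj/dt=-\gamma j$ outside the sphere, and $j\to Jj$ at each returning passage. Put $w=\exp\int_0^t\gamma_2^+dt'$, so that $1\leq w\leq e^{\cal N}$ and
\beq
\frac{d(wj)}{dt}\geq-w\,j\,\gamma_1^+\,.
\eeq
Adding the changes in $wj$ along the trajectory gives
\beq
1\leq e^{\cal N}\Big[j_{\rm end}+\sum_k(1-J_k)^+j_k+\int\gamma_1^+\,j\,dt\Big].
\label{single}
\eeq
Here $j_k$ is the value at the $k$th returning entry, and $j_{\rm end}$ is the final value.

Now integrate \eq{single} over $S$. In each term, $j$ is the Jacobian that converts $d\mu(z)$ into volume at the later point. Distinct trajectories never merge, so each later point is counted at most once.

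The first term becomes the volume of the final states, which is at most $TK_A+V_0$. In the second, the $k$th summand becomes $\int_{E_k}(1-J)^+d\nu$, where $E_k$ is the set of $k$th entries. The sets $E_k$ are disjoint, because an entry state, which includes its time, has a unique past. The sum is therefore at most $TK_{\rm ret}$, however many passages occur. In the third term, the integral at each fixed $t$ covers part of phase space once, so the total is at most $D$. This proves \eq{volume}.

With several holes, their terms add. If only inspirals beginning in a time window of length $\tau$ are counted, the same proof replaces $TK_A$ by $\tau K_A$.

Let $\phi$ be the initial number density in phase space. By (i), $N\leq\int_S\phi\,d\mu\leq(F/m)\,\mu(S)$. More generally, for any constant $\phi_0>0$,
\beq
N\leq\phi_0\,\mu(S)+\int(\phi-\phi_0)^+d\mu\,.
\label{excess}
\eeq
The last term is Dehnen's excess mass function \cite{Dehnen}, divided by $m$. It is finite for a cusp of finite mass.

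We next evaluate the terms in \eq{volume}. Put $x=L-L_s(\eps)$. We need two properties of the first order losses. Near $x=0$, they have the form $q(\alpha\ln x+\beta)$ with smooth coefficients \cite{CKP,GKL,Barack}. At large $L$, they reduce to the quadrupole results, which for bound orbits are \cite{Peters}
\begin{align}
\Delta\eps&=\frac{64\pi q}{5L^7}\Big(1+\frac{73}{24}e^2+\frac{37}{96}e^4\Big),\nonumber\\
\Delta L&=\frac{64\pi q}{5L^4}\Big(1+\frac78e^2\Big),
\label{weak}
\end{align}
with $e^2=1+2\eps L^2$. The hyperbolic expressions join these with continuous derivatives and scale in the same way \cite{Turner}. For $|\eps|\lesssim\delta$, $L^2\leq R$ and $x\gtrsim q$, it follows that
\begin{align}
\Delta\eps(\eps,x)&=\Delta\eps_0(4+x)\,[1+\ord{\delta L^2}]\,,\nonumber\\
|1-J|&\leq\frac{C\,q}{L^4\,x}\,,
\label{reg}
\end{align}
with $C$ independent of $q$ and $\delta$. For example, \eq{weak} gives, to first order in $q$,
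\beq
1-J=\frac{\partial\Delta\eps}{\partial\eps}+\frac{\partial(2L\Delta L)}{\partial L^2}=\frac{128\pi q}{15}\,\frac{2+e^2}{L^5}\,.
\eeq
This is positive, so radiation does compress phase space.

Perturbation theory fails in a layer $|x|\lesssim q$, beyond which orbits with $x<0$ plunge. We need no information about the motion in this layer. Its flux is $\ord{\delta q}$ by \eq{flux}, and $(1-J)^+\leq1$. It thus adds at most $\ord{\delta q}$ to $K_A$ and to $K_{\rm ret}$.

A geodesic reaches $r=R$ only if $\eps\geq\eps_b(L)$, where
\beq
\eps_b(L)=\sqrt{(1-2\delta)(1+\delta^2L^2)}-1\,.
\eeq
All entries therefore lie in an energy band of width $\simeq2\delta$. With \eq{reg},
\beq
K_{\rm ret}=\mathcal{O}\Big(\delta q\int_q^\infty\!\frac{dx}{L^3x}\Big)=\ord{\delta\,q\ln q^{-1}}\,.
\eeq
This is the key point: repeated passages can remove only a small fraction of the volume $\kappa qT$.

An inspiral begins if $\eps-\Delta\eps<\eps_b(L-\Delta L)$. Since $\eps_b$ increases with $L$, this requires
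\beq
0\leq\eps-\eps_b(L)<\Delta\eps\,.
\eeq
At fixed $x$, the middle expression has derivative $1+\ord{\delta}$ with respect to $\eps$. The allowed energies thus fill an interval of length at most $\Delta\eps_0(4+x)[1+\ord{\delta L^2}]$. We have $d\eps\,dL^2=2L\,d\eps\,dx$ with $L=4+x+\ord{\delta}$, and $\int L^2\Delta\eps_0\,dL^2$ converges. Hence, when $A$ contains all inspirals,
\beq
K_A\leq\kappa\,q\,[1+\ord{\delta}]\,.
\eeq
Restricting $A$ to $L\geq L_*$ and using \eq{PMloss} gives $K_A\simeq4\pi^2(170\pi q/3)\cdot2/(5L_*^5)$. This is \eq{tail}.

Inside the sphere, $\eps\leq\delta$ implies $v^2\lesssim4/r$. Then $V_0\lesssim(256\pi^2/9)R^{3/2}$. For $\delta=10^{-4}$ and $T=10^{10}$~yr, this is below $10^{-6}\kappa qT$ throughout the range (\ref{mrange}).

For the drag, we restore units. A medium of density $\rho$ exerts the acceleration $-4\pi G^2m\rho\,I(u)\,{\bf u}/u^3$ at relative velocity ${\bf u}$ \cite{Chandra,Ostriker}. The function $I$ rises from $I(0)=0$ to the Coulomb logarithm. Then $\gamma=4\pi G^2m\rho\,I'(u)/u^2$, and
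\beq
\int\gamma^+d^3u=16\pi^2G^2m\rho\int(I')^+du\,.
\eeq
We define $\ell$ to be an upper bound on the last integral. Integration over space gives $D\leq16\pi^2G^2m\,\ell\int M_b\,dt$, whatever the arrangement of the baryons. Inserting these results into \eq{volume}, with $\kappa q\to\kappa G^2Mm$, proves \eq{main}.

For a Maxwellian stellar background of density $\rho_*$, the same formula gives
\beq
\gamma_2\leq\frac{16\pi^2G^2m\,\ell\,\rho_*}{(2\pi)^{3/2}\sigma^3}\,.
\eeq
With $\rho_*=10^3\msol$~pc$^{-3}$, $\sigma=35$~km/s, $\ell=20$ and $m=10^{29}$~g, we find ${\cal N}\approx5\times10^{-5}$ over $10^{10}$~yr.

\begin{table}[t]
\begin{tabular}{cc|cc}
\hline
$y$&$\Delta\eps_0/q$&$y$&$\Delta\eps_0/q$\\
\hline
0.1&$4.07\times10^{-5}$&0.7&0.0741\\
0.2&$4.96\times10^{-4}$&0.8&0.149\\
0.3&$2.24\times10^{-3}$&0.85&0.214\\
0.4&$6.78\times10^{-3}$&0.9&0.319\\
0.5&0.0167&0.95&0.520\\
0.6&0.0363&&\\
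\hline
\end{tabular}
\caption{Energy radiated on a marginally bound Schwarzschild orbit with periapsis $4/y$, from the fit of Ref.~\cite{GKL} to the results of Ref.~\cite{Martel}. As $y\to1$, the fit behaves as $0.318\ln[0.229/(1-y)]$.}
\label{tab}
\end{table}

To evaluate $\kappa$, write the periapsis as $4/y$. Then $L^2=16/[y(2-y)]$ and
\beq
\kappa=4\pi^2\int_0^1\frac{\Delta\eps_0}{q}\,\frac{32\,(1-y)}{y^2(2-y)^2}\,dy\,.
\eeq
The integrand vanishes at both ends. Simpson's rule on the values in Table~\ref{tab} gives $0.314$, $0.106$ and $0.073$ for the intervals $(0,0.8)$, $(0.8,0.9)$ and $(0.9,1)$. The logarithm at $y=1$ adds about $0.002$. Hence $\kappa\approx19.5$. We round this to $20$ and do not track effects of a few percent, such as absorption by the horizon.

We now turn to \eq{sharp}. An isolated ABH in a halo with $\phi=(F/m)\,e^{-\eps/\sigma^2}$ captures the orbits with $L>4$ and $0<\eps<\Delta\eps_0$. With no perturbers, these go on to begin an inspiral, except for a fraction near the separatrix that vanishes with $\delta$. By \eq{flux}, the long-time rate is
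\beq
\Gamma_a=4\pi^2\frac Fm\,\sigma^2\int_{16}^\infty\big(1-e^{-\Delta\eps_0/\sigma^2}\big)\,dL^2\,.
\label{Ga}
\eeq
Thus $\Gamma_a/\gmax=\langle\chi(\Delta\eps_0/\sigma^2)\rangle$, where $\chi(s)=(1-e^{-s})/s$ and the average has weight $\Delta\eps_0\,dL^2$. The function $\chi(s)=\int_0^1e^{-su}du$ is convex and at most $1$. Jensen's inequality gives \eq{sharp} with $s=\langle\Delta\eps_0\rangle/\sigma^2$, and Table~\ref{tab} gives $\langle\Delta\eps_0\rangle\approx0.16\,q$. The ratios quoted for the two heaviest masses follow from \eq{Ga} with the same table.

If \eq{PMloss} is used down to $L=0$, the integral in \eq{Ga} becomes $\Gamma(5/7)\,(170\pi q/3\sigma^2)^{2/7}$, with $\Gamma$ the Euler function. This is the usual capture rate discussed in the text.

Lastly, consider the isolated cloud. In terms of the Kepler action $\Lambda$, the square root of the semi-major axis, the volume element is $(2\pi)^3d\Lambda\,dL^2$. The orbits that can decay have $\Lambda\gg L$. Averaged over an orbit, they keep $L$ nearly fixed and obey $d\Lambda/dt=-\Delta\eps_0/2\pi$. The volume that decays by time $T$ is therefore
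\beq
(2\pi)^3\!\int dL^2\,\min\Big(\sqrt a,\frac{T\Delta\eps_0}{2\pi}\Big)\lesssim\frac75\,(2\pi)^3\sqrt a\,L_T^2\,.
\eeq
We used \eq{PMloss}, for which the two arguments are equal at $L=L_T$. This is adequate because $L_T\approx18$--$48$ in our examples. Dividing by $\kappa qT$ gives $(119/3)(2\pi)^3/(\kappa L_T^5)$, which is \eq{cloud}.

\end{document}
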